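\documentclass[11pt]{article}
\usepackage[letterpaper,textheight=9in,textwidth=6in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\rmO{\mathrm{O}}
\def\rmo{\mathrm{o}}
\def\I{\mathcal{I}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Global attraction and slow-growth asymptotics in an advection-diffusion model for crystal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauthier and Scheel showed that advection-diffusion on the half-line with a positive, periodic boundary flux has a solution that is time-periodic up to a gauge symmetry. We prove that it attracts every solution, with asymptotic phase and at the optimal rate $\rme^{-c^2t/4}$, where $c$ is the growth speed, and that it is unique without any monotonicity assumption. We then determine the wavenumber it selects as $c\to0$. The formally predicted square-root law with coefficient $\zeta(1/2)$ is correct. The predicted remainder $\rmO(c^{3/4})$ is not: the next term is an explicit multiple of $c^{3/4}\log c$. We also prove uniqueness of heteroclinic solutions at $c=0$.
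\end{abstract}

\section{Introduction}
This paper describes the long-time dynamics and the selected wavenumber in a scalar model for a growing crystal. We recall the model, and then state each result next to what was known before.

\paragraph{Phase diffusion in a growing domain.}
The phase $u$ of a striped pattern, seen from a boundary that advances with speed $c\geq0$, is modeled in \cite{beekie,PS} by
\begin{equation}\label{pb}
\begin{cases}
\partial_tu=\partial_{xx}u-c\partial_xu,\qquad & x>0,\\
\partial_xu=g(u), & x=0.
\end{cases}
\end{equation}
The flux $g\in C^2(\R)$ is $2\pi$-periodic, so that $u\mapsto u+2\pi$ is a symmetry. The slope $\partial_xu$ is the local wavenumber, or strain; see \cite{review} for background. As in \cite{PS}, the phase space is
\[
Y_c=\{u:\ \rme^{-cx/2}u\in BUC(\R^+)\},\qquad \|u\|_c=\sup_{x\geq0}\rme^{-cx/2}|u(x)|.
\]
Solutions are continuous curves in $Y_c$ that are classical after the initial time. They are \emph{entire} if they exist for all $t\in\R$. We write $m=\min g$ and $\overline m=\max g$.

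\paragraph{Positive flux and global dynamics.}
For $c>0$ and $g>0$, the main result of Pauthier and Scheel \cite[Theorem 1]{PS} provides a solution that is periodic up to the symmetry and unique among entire solutions that decrease in time. They ask whether it is unique without monotonicity \cite[Remark 3.7]{PS} and whether it is globally attracting \cite[Section 6]{PS}. Our first result contains their theorem and answers both questions.

\begin{Theorem}[Global attraction at the optimal rate]\label{t:1}
Let $c>0$ and $g>0$. There are an entire solution $U$ of \eqref{pb} and constants $T,C>0$ with the following properties.
\begin{enumerate}
\item $U(x,t+T)=U(x,t)-2\pi$, $\ \partial_tU<0$, and $m\leq\partial_xU\leq\overline m$.
\item An entire solution $u$ is a time translate of $U$ if and only if
\begin{equation}\label{growth}
\liminf_{t\to-\infty}\,\rme^{c^2t/4}\|u(\cdot,t)\|_c=0.
\end{equation}
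This condition holds whenever $\partial_tu\leq0$.
\item For every $u_0\in Y_c$ there is $\tau\in\R$ such that the solution starting at $u_0$ satisfies
\[
\|u(\cdot,t)-U(\cdot,t+\tau)\|_c\leq C\rme^{-c^2t/4}\inf_{s\in\R}\|u_0-U(\cdot,s)\|_c,\qquad t\geq0.
\]
\end{enumerate}
Both (ii) and (iii) become false if $c^2/4$ is replaced by a larger number.
\end{Theorem}

In particular, any solution that is time-periodic up to a multiple of $2\pi$ is a translate of $U$.

\paragraph{The selected strain at slow growth.}
The period determines the strain $k(c)=\lim_{x\to\infty}\partial_xU=2\pi/(cT)$ of the crystal. Using matched asymptotics, Goh, Beekie, Matthias, Nunley, and Scheel \cite{beekie} predicted that
\begin{equation}\label{formal}
k(c)=m-\zeta(\tfrac12)\sqrt{2mc}+\rmO(c^{3/4}),\qquad c\to0,
\end{equation}
where $\zeta(\frac12)\approx-1.460$ is a value of the Riemann zeta function. The prediction is restated in \cite{PS,chen}, and the recent work \cite{daniels} still describes it as formal. We first prove a square-root law for arbitrary fluxes.

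\begin{Theorem}[Square-root law]\label{t:2}
Let $g>0$ be non-constant. Then
\begin{equation}\label{allc}
0<k(c)-m<|\zeta(\tfrac12)|\sqrt{2c\,k(c)}\qquad\text{for all }c>0.
\end{equation}
The limit $\gamma=\lim_{c\to0}(k(c)-m)/\sqrt{2mc}$ exists, is positive, and depends only on the set of minimizers of $g$. If the minimizer is unique modulo $2\pi$, then $\gamma=-\zeta(\frac12)$.
\end{Theorem}

A variational formula for $\gamma$ is given in \eqref{gamma}. The next result shows that, for a generic flux, the remainder in \eqref{formal} misses a logarithm.

\begin{Theorem}[Logarithmic correction]\label{t:3}
There is an absolute constant $C_*$ with the following property. Let $g\in C^3$ be positive, with a unique minimizer $u_*$ modulo $2\pi$, and let $g_2:=g''(u_*)>0$. Then, as $c\to0$,
\[
k(c)=m-\zeta(\tfrac12)\sqrt{2mc}-\frac{\sqrt{\zeta(3/2)}}{2^{13/4}\pi\sqrt{g_2}}\,(mc)^{3/4}\left(\log\frac{g_2^2}{mc}+C_*+\rmo(1)\right).
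\]
\end{Theorem}

This applies to the standard example $g(u)=1+\vartheta\cos u$, $0<\vartheta<1$, with $m=1-\vartheta$ and $g_2=\vartheta$.

\paragraph{Zero growth rate.}
Let $c=0$, and let $y_1<y_2$ be zeros of $g$ with $g>0$ in between. By \cite[Proposition 1.2]{PS}, there is an entire solution $U_\infty$ with values in $(y_1,y_2)$ that converges locally uniformly to $y_2$ as $t\to-\infty$ and to $y_1$ as $t\to\infty$. Its uniqueness was left open there. It follows from the tool behind Theorem \ref{t:1}, however degenerate the zeros are.

\begin{Theorem}[Uniqueness of heteroclinic connections]\label{t:4}
In this situation, every entire solution with values in $(y_1,y_2)$ is a time translate of $U_\infty$.
\end{Theorem}

\paragraph{Techniques.}
Theorems \ref{t:1} and \ref{t:4} rest on one estimate: two solutions that agree at $x=0$ at a single instant are close in all of $x>0$ at that instant. It replaces the continuation and invariant manifold arguments of \cite{PS}. For Theorems \ref{t:2} and \ref{t:3}, we reduce \eqref{pb} to an equation on the circle whose kernel is a Hurwitz zeta function. Near the minimum of $g$ this becomes a Riccati equation of order $1/2$. The logarithm appears because the integral defining the half-derivative of its slow branch $-\sqrt{-s}$ diverges.

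\paragraph{Related work.}
The picture behind Theorem \ref{t:3}, a staircase in time with a Riccati-type problem before each step, is due to \cite{beekie}. A pure $c^{3/4}$ term, proportional to a blow-up time, is proposed there. Daniels, Eskin, Fahrendholz, and Scheel \cite{daniels} use staircases as comparison functions to prove selection of the extremal strain when $c=0$ and $g$ is sinusoidal. A boundary integral formulation is used in \cite{chen} to extend the existence result of \cite{PS} to oblique stripes.

The determinant in our Lemma \ref{l:cone} is borrowed from the theory of non-colliding diffusions of Karlin and McGregor \cite{KM}. The case $M=0$ of that lemma corresponds to the known fact that solutions of scalar Caputo equations do not cross \cite{CT}. For heteroclinic solutions of one-sided fractional equations that leave a simple zero, see \cite{AHS,CA}.

\paragraph{Outline.}
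Section \ref{s:2} contains the basic estimate. We prove Theorem \ref{t:1} in Section \ref{s:3}, Theorems \ref{t:2} and \ref{t:3} in Section \ref{s:4}, and Theorem \ref{t:4} in Section \ref{s:5}. A short discussion follows.

\section{Preliminaries}\label{s:2}
The Cauchy problem for \eqref{pb} is globally well posed in $Y_c$ \cite[Section 2]{PS}. We freely use the maximum principle for functions of at most exponential growth in $x$, and local Schauder estimates up to $x=0$ \cite{Lieberman}. By the latter, locally bounded families of solutions are precompact in $C^{2,1}_{\rm loc}$, and the boundary condition may be differentiated in $t$.

\paragraph{Differences of solutions.}
If $u_1,u_2$ solve \eqref{pb}, then $w=\rme^{-cx/2+c^2t/4}(u_1-u_2)$ is bounded on bounded time intervals and solves
\begin{equation}\label{lin}
\partial_tw=\partial_{xx}w,\qquad \partial_xw(0,t)=q(t)w(0,t),
\end{equation}
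where $q$ is continuous and $|q|\leq q_0:=\|g'\|_\infty+c/2$. With the heat kernel $\Gamma$,
\begin{equation}\label{duhamel}
w(x,t)=\int_\R\Gamma(x-\xi,t)w(|\xi|,0)\,\rmd\xi-2\int_0^t\Gamma(x,t-r)q(r)w(0,r)\,\rmd r.
\end{equation}
At $x=0$ this is a weakly singular Volterra equation, which also produces a solution of \eqref{lin} for any initial value in $BUC(\R^+)$; see \cite{Cannon}.

Fix $\alpha>0$ with $\alpha\tanh\alpha>q_0$, and let $\rho(x)=\cosh(\alpha(x-1))$. Then $\rho''=\alpha^2\rho$ and $\rho'(0)<-q_0\rho(0)$, so $\rme^{\alpha^2t}\rho$ is a super-solution of \eqref{lin} that grows as $x\to\infty$. Hence \eqref{lin} preserves nonnegativity, and
\begin{equation}\label{barrier}
|w(\cdot,0)|\leq N\rho\quad\Longrightarrow\quad|w(\cdot,t)|\leq N\rme^{\alpha^2t}\rho .
\end{equation}
Since $2\int_0^\infty|\partial_x\Gamma(x,r)|\,\rmd r=1$ for $x>0$, \eqref{duhamel} and \eqref{barrier} give
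\begin{equation}\label{smooth}
\|\partial_xw(\cdot,1)\|_\infty\leq C(q_0)\|w(\cdot,0)\|_\infty .
\end{equation}

\paragraph{Contact at the boundary.}
Solutions of \eqref{lin} may grow exponentially. The following bound is nevertheless independent of both $q$ and $t_1$.

\begin{Lemma}\label{l:cone}
Let $w$ be a bounded solution of \eqref{lin} on $[0,t_1]$, and let $w(\cdot,0)$ have Lipschitz constant $M$. If $w(0,t_1)=0$, then $|w(x,t_1)|\leq Mx$ for all $x\geq0$.
\end{Lemma}

\begin{proof}
Let $z$ solve \eqref{lin} with $z(\cdot,0)=1$. Then $z>0$ by the strong maximum principle and Hopf's lemma. Set $\phi=Mx+w$ and
\[
D(x,\xi,t)=z(x,t)\phi(\xi,t)-z(\xi,t)\phi(x,t),\qquad 0\leq x\leq\xi.
\]
The function $D$ solves the heat equation in $(x,\xi)$, grows at most linearly, and vanishes for $x=\xi$. It is nonnegative at $t=0$ because $\phi(\cdot,0)$ is nondecreasing. At $x=0$,
\[
\partial_xD-qD=-Mz(\xi,t)\leq0.
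\]
For $\varepsilon>0$, the function $D+\varepsilon\rme^{(2\alpha^2+1)t}\rho(x)\rho(\xi)$ is positive at $t=0$, on the diagonal, and for large $\xi$. It cannot have a first zero in the interior, where it is a strict super-solution. Nor can it have one at $x=0$, where its $x$-derivative would be negative. Letting $\varepsilon\to0$ gives $D\geq0$.

Since $\phi(0,t_1)=0$, we obtain $0\leq D(0,\xi,t_1)=z(0,t_1)\phi(\xi,t_1)$, that is, $w(\xi,t_1)\geq-M\xi$. The same argument applies to $-w$.
\end{proof}

Combining the lemma with \eqref{smooth}, we arrive at the basic estimate.

\begin{Proposition}\label{p:contact}
There is $C=C(g,c)$ such that any two solutions of \eqref{pb} on $[s,t]$, with $t\geq s+1$ and $u_1(0,t)=u_2(0,t)$, satisfy
\[
|u_1(x,t)-u_2(x,t)|\leq Cx\rme^{cx/2}\,\rme^{-c^2(t-s)/4}\,\|u_1(\cdot,s)-u_2(\cdot,s)\|_c .
\]
\end{Proposition}

\paragraph{Balance law and memory kernel.}
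Let $c>0$. Multiplying \eqref{pb} by $\rme^{-cx}$ gives
\begin{equation}\label{balance}
\frac{\rmd}{\rmd t}\int_0^\infty\rme^{-cx}u(x,t)\,\rmd x=-g(u(0,t)).
\end{equation}
A bounded entire solution of $\partial_tv=\partial_{xx}v-c\partial_xv$ is the Poisson integral of its trace,
\begin{equation}\label{poisson}
v(x,t)=\int_0^\infty P(x,r)v(0,t-r)\,\rmd r,\qquad P(x,r)=\frac{x\,\rme^{-(x-cr)^2/4r}}{\sqrt{4\pi r^3}},
\end{equation}
where $\int_0^\infty P\,\rmd r=1$. Indeed, the difference of the two sides is bounded and vanishes at $x=0$, so its norm in $Y_c$ contracts by $\rme^{-c^2R/4}$ over any time $R$, and must be zero. Finally, direct integration gives
\begin{equation}\label{K}
K(r):=\int_0^\infty\rme^{-cx}P(x,r)\,\rmd x=\frac{\rme^{-c^2r/4}}{\sqrt{\pi r}}-\frac c2\,\mathrm{erfc}\Big(\frac{c\sqrt r}2\Big),\qquad K'(r)=-\frac{\rme^{-c^2r/4}}{2\sqrt\pi\,r^{3/2}} .
\end{equation}
Thus $K$ is positive and decreasing, $\int_0^\infty K=1/c$, and $K(r)-(\pi r)^{-1/2}$ increases from $-c/2$ to $0$.

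\section{Global dynamics for positive flux}\label{s:3}
In this section $c>0$ and $g>0$ are fixed, and we prove Theorem \ref{t:1}.

\subsection{Existence and uniqueness}

\paragraph{Construction of $U$.}
Let $u$ be the solution with initial value $g(0)x$. The maximum principle for $\partial_xu$ gives $m\leq\partial_xu\leq\overline m$. Hence $u(0,t)$ differs by at most $\overline m/c$ from $c\int_0^\infty\rme^{-cx}u\,\rmd x$, whose derivative lies in $[-c\overline m,-cm]$ by \eqref{balance}. For suitable $j_n\in\Z$, the solutions $u(\cdot,n+\cdot)+2\pi j_n$ are therefore locally bounded. A subsequence converges to an entire solution $U$ with
\[
m\leq\partial_xU\leq\overline m,\qquad\|U(\cdot,t)\|_c\leq C(1+|t|),\qquad U(0,t)\to\mp\infty\ \text{ as }t\to\pm\infty.
\]
In particular, all translates of $U$ satisfy \eqref{growth}.

\paragraph{Uniqueness and periodicity.}
Let $u$ be any entire solution satisfying \eqref{growth}. Letting $s\to-\infty$ along a suitable sequence in Proposition \ref{p:contact}, we find
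\begin{equation}\label{rigid}
u(0,t)=U(0,t')\quad\Longrightarrow\quad u(\cdot,t)=U(\cdot,t').
\end{equation}
For $u=U$, the conclusion forces $t=t'$, by \eqref{balance}. So $U(0,\cdot)$ is a decreasing bijection of $\R$. For general $u$, it follows that $u(\cdot,t)=U(\cdot,t+\tau(t))$ for a unique $\tau(t)$, and forward uniqueness shows that $\tau$ is constant. This proves the equivalence in (ii). The choice $u=U-2\pi$ yields the period $T>0$.

The function $v=-\partial_tU=c\partial_xU-\partial_{xx}U$ is periodic in $t$, and it is bounded by interior estimates for $\partial_xU$. Its trace is nonnegative and nonzero, so $v>0$ in $x>0$ by \eqref{poisson}. Hopf's lemma and the condition $\partial_xv=g'(U)v$ exclude zeros at $x=0$. This proves (i), and shows that
\begin{equation}\label{speed}
\sup_{x,t}|\partial_tU|<\infty,\qquad\inf_t|\partial_tU(0,t)|>0.
\end{equation}

\paragraph{Monotone entire solutions.}
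Let $u$ be entire with $\partial_tu\leq0$, and set $v(x,t)=u(x,t-1)-u(x,t)\geq0$. It suffices to show that $v$ is bounded, since then $\|u(\cdot,-n)\|_c=\rmO(n)$.

Solving the Dirichlet problem from time $t-R$ gives
\[
v(x,t)=\int_0^RP(x,r)v(0,t-r)\,\rmd r+\rme^{cx/2}v_R(x),
\]
where
\[
v_R(x)=\rme^{-c^2R/4}\int_0^\infty\frac{\rme^{-(x^2+\xi^2)/4R}}{\sqrt{\pi R}}\sinh\Big(\frac{x\xi}{2R}\Big)\rme^{-c\xi/2}v(\xi,t-R)\,\rmd\xi .
\]
Here $0\leq v_R\leq\|v(\cdot,t)\|_c$. By convexity of $\sinh$, we have $v_R(x)\leq\rme^{1/4}xR^{-1/2}v_R(\sqrt R)$ for $x\leq\sqrt R$. So $v_R(x)\to0$ as $R\to\infty$, and \eqref{poisson} holds for $v$.

Now \eqref{balance} gives $\int_0^\infty K(r)v(0,t-r)\,\rmd r\leq\overline m$ for all $t$. Using the monotonicity of $u$ once more,
\[
v(0,t)\leq\int_{t-2}^{t-1}u(0,r)\,\rmd r-\int_t^{t+1}u(0,r)\,\rmd r=\int_{t-1}^{t+1}v(0,r)\,\rmd r\leq\frac{\overline m}{K(2)}.
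\]
By \eqref{poisson}, $v$ is bounded. This completes the proof of (ii).

\subsection{Convergence with asymptotic phase}
Let $d=\|u_0-U(\cdot,0)\|_c$, and define $\tau(t)$ by $u(0,t)=U(0,t+\tau(t))$. By \eqref{barrier} and \eqref{speed}, $|\tau|\leq Cd$ on $[0,1]$. For $t\geq1$, Proposition \ref{p:contact} with $s=0$ gives
\[
|u(x,t)-U(x,t+\tau(t))|\leq C(d+|\tau(t)|)\,\rme^{-c^2t/4}\,x\rme^{cx/2}.
\]
Since $x\leq C\rho(x)$, we can propagate this bound over $[t,t+1]$ by \eqref{barrier}, keeping the shift $\tau(t)$ fixed. Evaluating at $x=0$ and using \eqref{speed}, we obtain
\[
|\tau(t')-\tau(t)|\leq C(d+|\tau(t)|)\,\rme^{-c^2t/4},\qquad t\leq t'\leq t+1.
\]
The product $\prod_n(1+C\rme^{-c^2n/4})$ converges, so $|\tau(t)|\leq Cd$ for all $t$. Summing the increments, we find a limit $\tau_\infty$ with $|\tau(t)-\tau_\infty|\leq Cd\,\rme^{-c^2t/4}$.

The solution $w=\rme^{-cx/2+c^2t/4}(u(x,t)-U(x,t+\tau_\infty))$ of the heat equation is thus bounded by $Cd$ at $t=0$ and at $x=0$, hence everywhere. The constant $C$ does not change when $U$ is translated in time, and by \eqref{speed} only one translate can be asymptotic to $u$. Taking the infimum over translates proves (iii).

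\paragraph{Optimality.}
Let $u_0=U(\cdot,0)+\rme^{cx/2}$. For any shift and any $t$, \eqref{duhamel} shows that $w(x,t)\to1$ as $x\to\infty$. So the rate in (iii) is attained, for every $g$. As for (ii), take $g\equiv1$ and any $\kappa>0$. Then
\[
u=x-ct+\rme^{cx/2-(c^2/4+\kappa^2)t}\,(2\kappa\cos\kappa x-c\sin\kappa x)
\]
is an entire solution in $Y_c$ and is not a translate of $U=x-ct$. \qed

\section{The selected strain}\label{s:4}
From now on, constants may depend on $g$ but not on $c$, and $\rmo(1)$ refers to $c\to0$.

\subsection{An equation on the circle}
Apply \eqref{poisson} to $\partial_xU$. The temporal Fourier mode with frequency $\omega$ is multiplied by $\exp(x(c/2-\sqrt{c^2/4+\mathrm i\omega}))$, so $\partial_xU$ tends, as $x\to\infty$, to the time average $k$ of $g(U(0,t))$. By \eqref{balance}, $k=2\pi/(cT)$. In particular, $T$ is comparable to $1/c$.

Let $u_*$ be a minimizer of $g$, and set
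\[
y(\theta)=u_*-U(0,T\theta),\qquad W(y)=g(u_*-y)-m\geq0.
\]
Then $y'>0$ and $y(\theta+1)=y(\theta)+2\pi$. We translate time so that $y(0)=\pi$. Inserting \eqref{poisson} for $\partial_tU$ into \eqref{balance} gives
\begin{equation}\label{exact}
m+W(y(\theta))=\int_{-\infty}^\theta K(T(\theta-r))\,\rmd y(r),\qquad\int_{-1}^0W(y)\,\rmd\theta=k-m.
\end{equation}
Since $k=2\pi\int_0^\infty K(Tr)\,\rmd r$, the first identity can be written as
\begin{gather*}
m-k+W(y(\theta))=\int_{\theta-1}^\theta F(\theta-r)\,\rmd y(r),\\
F(a)=\sum_{n\geq0}\Big(K(T(n+a))-\int_n^{n+1}K(Tr)\,\rmd r\Big).
\end{gather*}
The same series with $r^{-1/2}$ in place of $K(Tr)$ is the Hurwitz zeta function $\zeta(\frac12,a)$. Because $K(r)-(\pi r)^{-1/2}$ is increasing with total variation $c/2$, we have
\[
\Big|F(a)-\frac{\zeta(\frac12,a)}{\sqrt{\pi T}}\Big|\leq\frac c2,\qquad F(a)>F(1)\geq\frac{\zeta(\frac12)}{\sqrt{\pi T}},\qquad0<a<1.
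\]
At a point where $W(y)=0$, the second bound gives $m-k>2\pi\zeta(\frac12)/\sqrt{\pi T}=\zeta(\frac12)\sqrt{2ck}$. Together with \eqref{exact}, this proves \eqref{allc}.

Define $\mu\in(0,2\pi|\zeta(\frac12)|)$ and $H$ by
\begin{equation}\label{mu}
k-m=\frac{2\pi|\zeta(\frac12)|-\mu}{\sqrt{\pi T}},\qquad H(a)=\zeta(\tfrac12,a)-\zeta(\tfrac12),\quad a>0.
\end{equation}
The function $H$ is smooth and strictly decreasing, with
\[
H(1)=0,\qquad H'(1)=-\tfrac12\zeta(\tfrac32),\qquad H(a)=a^{-1/2}+H(1+a),\qquad\int_0^1H=|\zeta(\tfrac12)|.
\]
Write $*$ for convolution with $H|_{(0,1]}$ on $\R/\Z$. The first bound on $F$ then gives, uniformly in $\theta$,
\begin{equation}\label{circle}
\sqrt{\pi T}\,W(y)=H*\rmd y-\mu+\rmO(\sqrt c).
\end{equation}
We will use that weak convergence of the measures $\rmd y$ on $\R/\Z$ implies convergence of $H*\rmd y$ in $L^1$. This follows by approximating $H$ in $L^1$ by continuous periodic functions.

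\subsection{The square-root law}
Let $Z=\{W=0\}$. Let $\mathcal S$ be the set of nondecreasing functions $\psi:\R\to Z$ with $\psi(\theta+1)=\psi(\theta)+2\pi$, and set
\begin{equation}\label{gamma}
\mu_Z=\sup_{\psi\in\mathcal S}\ \operatorname*{ess\,inf}_\theta\,(H*\rmd\psi)(\theta),\qquad\gamma=|\zeta(\tfrac12)|-\frac{\mu_Z}{2\pi}.
\end{equation}

\begin{Lemma}\label{l:mu}
We have $\mu\to\mu_Z$ as $c\to0$, and the supremum in \eqref{gamma} is attained.
\end{Lemma}

\begin{proof}
Take a sequence $c\to0$ along which $\mu\to\overline\mu$. By Helly's theorem, we may assume that $y$ converges pointwise. Since $\int_{-1}^0W(y)\to0$ and $Z$ is closed, the left-continuous version $\psi$ of the limit belongs to $\mathcal S$. From \eqref{circle} and $W\geq0$ we get $H*\rmd\psi\geq\overline\mu$ almost everywhere. Both claims therefore follow once we show that $\mu\geq\mu_Z-\rmO(\sqrt c)$.

Fix $c$ and $\psi\in\mathcal S$. Let $\psi_\delta$ be the mollification of $\psi$ by a nonnegative kernel supported in $[-\delta,\delta]$. After translating $\psi$ in $\theta$, we have $\psi_\delta\geq y$, with equality at some $\theta_\delta$. For $C^1$ functions $f$ with periodic derivative,
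\[
(H*\rmd f)(\theta)=\int_0^1|H'(a)|\,(f(\theta)-f(\theta-a))\,\rmd a.
\]
Hence $(H*\rmd y)(\theta_\delta)\geq(H*\rmd\psi_\delta)(\theta_\delta)\geq\operatorname{ess\,inf}H*\rmd\psi$. Moreover,
\[
y(\theta_\delta-2\delta)\leq\psi_\delta(\theta_\delta-2\delta)\leq\psi(\theta_\delta-\delta)\leq\psi_\delta(\theta_\delta)=y(\theta_\delta),
\]
so $y(\theta_\delta)$ is within $2\delta\|y'\|_\infty$ of $Z$. Evaluating \eqref{circle} at $\theta_\delta$ and letting $\delta\to0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By \eqref{mu} and Lemma \ref{l:mu}, $(k-m)/\sqrt{2mc}\to\gamma\geq0$. Suppose that $\gamma=0$. For a maximizer $\psi$, the essential infimum of $H*\rmd\psi$ then equals its mean, so this function is constant. Since $H$ is strictly decreasing, $\int_0^1H(a)\sin(2\pi\ell a)\,\rmd a>0$ for all integers $\ell\geq1$. Therefore $\rmd\psi=2\pi\,\rmd\theta$, so $Z=\R$ and $g$ is constant, which is excluded.

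If $Z=2\pi\Z$, every $\rmd\psi$ is a single point mass on $\R/\Z$. Then $\mu_Z=2\pi H(1)=0$.
\end{proof}

\subsection{Passage through the minimum}
We now prove Theorem \ref{t:3}. Let $b=g_2/2$. For some $\beta>0$,
\[
W(y)=by^2+\rmO(|y|^3),\qquad W(y)\geq\beta by^2,\qquad|y|\leq\pi.
\]
Recall that $y$ maps $[-1,0]$ onto $[-\pi,\pi]$. We introduce
\[
\sigma=\pi\zeta(\tfrac32),\qquad L=(\sigma b)^{1/2}(\pi T)^{1/4},\qquad h(\theta)=\frac{2\pi}\sigma H(1+\theta)=-\theta+\rmO(\theta^2).
\]
The large parameter $L$ is comparable to $c^{-1/4}$. Set $\eta=Ly/\sigma$ on $(-1,0]$, and extend $\eta$ with period $1$.

\paragraph{The outer solution.}

\begin{Lemma}\label{l:outer}
We have $|\eta(\theta)|\leq C\operatorname{dist}(\theta,\Z)^{-1/2}$. As $c\to0$, $\eta\to-\sqrt h$ in $L^1(-1,0)$ and locally uniformly in $(-1,0)$.
\end{Lemma}

\begin{proof}
By \eqref{exact} and \eqref{allc}, $\eta$ is bounded in $L^2(-1,0)$. The pointwise bound follows because $\eta$ is monotone there. Thus $\rmd y$ converges weakly to $2\pi\delta_0$ on $\R/\Z$. Since $\mu\to0$, \eqref{circle} shows that $\sqrt{\pi T}\,W(y)/\sigma\to h$ in $L^1(-1,0)$. Every pointwise subsequential limit $\eta_0$ of $\eta$ therefore satisfies $\eta_0^2=h$ almost everywhere. As $\eta_0$ is nondecreasing and $h$ is strictly decreasing, $\eta_0=-\sqrt h$. Helly's theorem, monotonicity, and dominated convergence give the claim.
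\end{proof}

Let $\theta\in[-\frac14,0]$. Periodicity of $\rmd y$ and the identity $H(a)=a^{-1/2}+H(1+a)$ give
\[
(H*\rmd y)(\theta)=\int_{-1/2}^\theta\frac{\rmd y(r)}{\sqrt{\theta-r}}+\frac\sigma{2\pi}\int_{-1/2}^{1/2}h(\theta-r)\,\rmd y(r).
\]
In the last integral we insert $y=2\pi\mathbf 1_{r>0}+\sigma\eta/L$ and integrate by parts. After multiplication by $L/\sigma$, equation \eqref{circle} becomes
\begin{equation}\label{local}
\frac{L^3}{\sigma^2b}W(y)=\int_{-1/2}^\theta\frac{\rmd\eta(r)}{\sqrt{\theta-r}}+Lh(\theta)+J(\theta)-\frac{L\mu}\sigma+\rmO(L^{-1}),
\end{equation}
where
\[
J(\theta)=\frac\sigma{2\pi}\int_{-1/2}^{1/2}h'(\theta-r)\big(\eta(r)-\eta(-\tfrac12)\big)\,\rmd r.
\]
By Lemma \ref{l:outer}, $J$ converges uniformly on $[-\frac14,0]$ to a continuous function $J_0$ that does not depend on $g$.

Average \eqref{local} over $[-2a,-a]$, where $a=L^{-1/2}$. The integral contributes at most $2a^{-1/2}(\eta(-a)-\eta(-\frac12))\leq C/a$. Since $W\geq0$, we obtain the preliminary bound
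\begin{equation}\label{crude}
0<L\mu\leq C\sqrt L.
\end{equation}

\paragraph{The inner equation.}
Define
\begin{equation}\label{S}
S=\frac{L\mu}\sigma-\frac12\log L,\qquad s=S+L\theta,\qquad V(s)=\sqrt L\,\eta(\theta),\qquad N=\frac L2-S.
\end{equation}
The function $V$ is $C^1$ and increasing on $[-N,S]$, with $V(S)=\pi L^{3/2}/\sigma$. By \eqref{crude}, $|S|\leq C\sqrt L$. Our goal is to show that $S$ converges.

For $f\in C^1$, let
\[
\I_Mf(s)=\int_{-M}^s\frac{f'(r)\,\rmd r}{\sqrt{s-r}}=\frac{f(s)-f(-M)}{\sqrt{s+M}}+\frac12\int_{-M}^s\frac{f(s)-f(r)}{(s-r)^{3/2}}\,\rmd r.
\]
The second form yields a maximum principle:
\begin{equation}\label{mp}
f(s)=\max_{[-M,s]}f\quad\Longrightarrow\quad\I_Mf(s)\geq0.
\end{equation}
For $S-L/4\leq s\leq S$, equation \eqref{local} reads
\begin{equation}\label{inner}
\I_NV-\tfrac12\log L=Q(V)+s+E(s),
\end{equation}
where $Q(V)=V^2+\rmO(L^{-3/2}|V|^3)$, $Q(V)\geq\beta V^2$, and
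\begin{equation}\label{E}
E(s)=-J(\theta)+\rmO\big((1+s^2+S^2)/L\big)=\rmO(1+s^2/L).
\end{equation}

We compare $V$ with the slow branch $V_0(s)=-\sqrt{-s}$, for which
\begin{equation}\label{log}
\int_{-N}^{-M}\frac{V_0'(r)\,\rmd r}{\sqrt{s-r}}=\log\frac{\sqrt N+\sqrt{N+s}}{\sqrt M+\sqrt{M+s}},\qquad0<M<N,\quad s\geq-M.
\end{equation}
This is the source of the logarithm. Let $w=V-V_0$ and $w_0(\theta)=\sqrt{-\theta}-\sqrt{h(\theta)}=\rmO(|\theta|^{3/2})$. For each fixed $\delta>0$, Lemma \ref{l:outer} gives
\begin{equation}\label{wouter}
L^{-1/2}w(s)-w_0(s/L)\to0\qquad\text{uniformly on }[-N,-\delta L].
\end{equation}

\begin{Lemma}[Tracking the slow branch]\label{l:track}
There are $B,R>0$ such that, for small $c$, we have $S>-R$ and
\[
|w(s)|<\varphi(s):=|s|^{-1/4}+B|s|^{3/2}/L,\qquad-N\leq s\leq-R.
\]
\end{Lemma}

\begin{proof}
Suppose that $-L/8\leq s\leq\min(-3,S)$ and $|w(s)|\leq\sqrt{|s|}$. Subtracting \eqref{log} with $M=|s|$ from \eqref{inner}, we find
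\begin{equation}\label{weq}
\big|\I_Nw-w^2+2\sqrt{|s|}\,w\big|\leq C_0\big(\log|s|+s^2/L\big),
\end{equation}
with $C_0$ depending only on $g$. Choose $B\geq\max(C_0,4)$ larger than the supremum of $|w_0(\theta)||\theta|^{-3/2}$ on $[-\frac34,0)$, and let $\delta=1/(2B)$. Choose $R\geq3$ so that $r^{1/4}>3B+C_0\log r$ for $r\geq R$. Then $\varphi\leq\sqrt{|s|}$ on $[-\delta L,-R]$. By \eqref{wouter}, $|w|<\varphi$ on $[-N,-\delta L]$ for small $c$.

Assume that there is a first point $s\leq\min(-R,S)$ with $\pm w(s)=\varphi(s)$. Since $\varphi'\geq-\frac32B\sqrt N/L$, \eqref{mp} gives $\pm\I_Nw(s)\geq\I_N\varphi(s)\geq-3B$. On the other hand, \eqref{weq} gives
\[
\pm\I_Nw(s)\leq-\sqrt{|s|}\,\varphi(s)+C_0\big(\log|s|+s^2/L\big)\leq-|s|^{1/4}+C_0\log|s|.
\]
This contradicts the choice of $R$. Finally, $S>-\delta L$ for small $c$, so $S\leq-R$ would imply $V(S)<V_0(S)+\varphi(S)\leq0$, which is false.
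\end{proof}

\begin{Lemma}[Escape in bounded time]\label{l:escape}
There are $C,A_0>0$ such that, for small $c$, we have $|S|\leq C$, and $V(s)\geq A\geq A_0$ implies $S-s\leq CA^{-2}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:track}, $V(-R)$ is bounded and negative. Thus \eqref{inner} gives $\I_NV(-R)\leq\frac12\log L+C$. For $s\in[-R,S]$ we have $\I_NV(s)\leq\I_NV(-R)+\I_RV(s)$, because $V'>0$. Also, $E$ is bounded on this interval. Hence $X=V-V(-R)$ satisfies
\[
\I_RX\geq\tfrac\beta2X^2+s-C_1\qquad\text{on }[-R,S].
\]
The integral of the left-hand side over $[s_1,s_2]\subset[-R,S]$ is at most $2\sqrt{s_2-s_1}\,X(s_2)$. Therefore
\begin{equation}\label{doubling}
\sqrt{s_2-s_1}\,\big(\tfrac\beta2X(s_1)^2+s_1-C_1\big)\leq2X(s_2).
\end{equation}
If $\beta A^2\geq4(R+C_1)$, it follows that the interval on which $A\leq X\leq2A$ has length at most $(16/(\beta A))^2$. Summing over $A,2A,4A,\dots$ proves the second claim. If $S\geq2$, that claim bounds $X(S-1)$, and \eqref{doubling} with $s_1=S-2$, $s_2=S-1$ then bounds $S$ from above.
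\end{proof}

\paragraph{Matching.}
Boundedness of $S$ already gives Theorem \ref{t:3} with $\rmO(1)$ in place of $C_*+\rmo(1)$. To obtain a limit, we remove the distant past from \eqref{inner}.

\begin{Lemma}\label{l:match}
There is an absolute constant $\kappa$ such that, for each fixed $M\geq2R$ and uniformly in $s\in[-M/2,S]$,
\[
\I_MV(s)-\log\big(\sqrt M+\sqrt{M+s}\big)=Q(V)+s+\kappa+\rmO(M^{-3/4})+\rmo(1).
\]
The constant in $\rmO(M^{-3/4})$ does not depend on $M$.
\end{Lemma}

\begin{proof}
The difference $\I_NV-\I_MV$ is the sum of \eqref{log} and
\[
\frac{w(-M)}{\sqrt{s+M}}-\frac{w(-N)}{\sqrt{s+N}}-\frac12\int_{-N}^{-M}\frac{w(r)\,\rmd r}{(s-r)^{3/2}}.
\]
Since $s$ and $S$ are bounded, $\log(\sqrt N+\sqrt{N+s})=\frac12\log(2L)+\rmo(1)$, and $E=-J_0(0)+\rmo(1)$ by \eqref{E}. The first quotient above is $\rmO(M^{-3/4})+\rmo(1)$ by Lemma \ref{l:track}. The second tends to $\sqrt2\,w_0(-\frac12)$ by \eqref{wouter}.

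We split the integral at $-\delta L$, with $\delta>0$ arbitrary. By \eqref{wouter}, the part over $[-N,-\delta L]$ tends to $\int_{-1/2}^{-\delta}w_0|\theta|^{-3/2}\rmd\theta$. By Lemma \ref{l:track} and $s-r\geq|r|/2$, the remaining part is $\rmO(M^{-3/4}+\delta)$. Letting $\delta\to0$ and using \eqref{inner}, we obtain the claim with
\[
\kappa=-J_0(0)-\tfrac12\log2+\sqrt2\,w_0(-\tfrac12)+\tfrac12\int_{-1/2}^0w_0(\theta)|\theta|^{-3/2}\,\rmd\theta.\qedhere
\]
\end{proof}

\begin{Lemma}\label{l:limit}
As $c\to0$, $S$ converges to a limit $S_*$ that does not depend on $g$.
\end{Lemma}

\begin{proof}
Let $\tilde V,\tilde S$ belong to a second speed $\tilde c$ and a second flux $\tilde g$ as in Theorem \ref{t:3}, possibly equal to $g$. Here $\rmo(1)$ refers to $c,\tilde c\to0$, independently. Fix $a\in(0,1)$ and $A$ large, let $\varepsilon=a/(4A)$, and define $s_A\in(-R,S)$ by $V(s_A)=A$. We claim that, if $M$ is large and then $c,\tilde c$ are small,
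\[
f(s):=V(s)-\tilde V(s+a)-\varepsilon<0\qquad\text{for }-M\leq s\leq\min(s_A,\tilde S-a).
\]
On $[-M,-M/2]$, Lemma \ref{l:track} and the monotonicity of $\tilde V$ give $f\leq2(M/2)^{-1/4}+\rmo(1)-\varepsilon<0$. At a first zero $s>-M/2$ of $f$, \eqref{mp} gives
\[
\I_MV(s)\geq\I_{M-a}\tilde V(s+a).
\]
We apply Lemma \ref{l:match} to both sides. The two logarithms differ by $\rmO(1/M)$. The values $V(s)\in[V(-M),A]$ and $\tilde V(s+a)=V(s)-\varepsilon$ stay bounded as $c,\tilde c\to0$, so the cubic errors are $\rmo(1)$. Thus
\[
V(s)^2\geq(V(s)-\varepsilon)^2+a-CM^{-3/4}-\rmo(1).
\]
This implies $a\leq2\varepsilon A+CM^{-3/4}+\rmo(1)$, which is impossible since $2\varepsilon A=a/2$. The claim follows.

Consequently, either $\tilde S\leq s_A+a$ or $\tilde V(s_A+a)>A-1$. In both cases Lemma \ref{l:escape} gives $\tilde S\leq S+a+CA^{-2}$. As $a$ and $A$ are arbitrary, $\limsup\tilde S\leq\liminf S$. Exchanging the roles of the two fluxes completes the proof.
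\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By \eqref{mu}, \eqref{S}, and Lemma \ref{l:limit},
\[
k=m-\zeta(\tfrac12)\sqrt{2ck}-\sqrt{\sigma/b}\,(\pi T)^{-3/4}\Big(\tfrac18\log(\sigma^2b^2\pi T)+S_*+\rmo(1)\Big).
\]
We substitute $\pi T=2\pi^2/(ck)$, $b=g_2/2$, and $\sigma=\pi\zeta(\frac32)$. Since $k=m+\rmO(\sqrt c)$, replacing $k$ by $m$ on the right costs $\rmO(c)$. This is the stated expansion, with $C_*=8S_*+\log(\pi^2\sigma^2/2)$.
\end{proof}

\section{Heteroclinic solutions without advection}\label{s:5}

\begin{proof}[Proof of Theorem \ref{t:4}]
Let $u$ be a bounded entire solution with $c=0$. Parabolic estimates give $|\partial_x^ju|\leq C(1+x)^{-j}$ for $j=1,2,3$, and show that $\partial_tu$ is uniformly continuous on $\R^+\times\R$. The energy
\[
\mathcal E(t)=\frac12\int_0^\infty|\partial_xu|^2\,\rmd x+\int_0^{u(0,t)}g(y)\,\rmd y
\]
is therefore bounded, and $\mathcal E'=-\int_0^\infty|\partial_tu|^2\,\rmd x$. Hence $\partial_{xx}u=\partial_tu$ lies in $L^2(\R^+\times\R)$ and tends to zero uniformly in $x$ as $t\to-\infty$. Landau's inequality $\|\partial_xu\|_\infty^2\leq4\|u\|_\infty\|\partial_{xx}u\|_\infty$ shows that $\partial_xu$ does so, too.

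Now let $u$ take values in $(y_1,y_2)$, and fix $t$. There is $\tau$ with $u(0,t)=U_\infty(0,t+\tau)$. Lemma \ref{l:cone}, applied from time $s<t$, gives
\[
|u(x,t)-U_\infty(x,t+\tau)|\leq x\big(\|\partial_xu(\cdot,s)\|_\infty+\|\partial_xU_\infty(\cdot,s+\tau)\|_\infty\big).
\]
Letting $s\to-\infty$, we find $u(\cdot,t)=U_\infty(\cdot,t+\tau)$. The shift $\tau$ is unique, since otherwise $U_\infty$ would return periodically to this profile and could not converge to $y_1$. By forward uniqueness, $\tau$ does not depend on $t$.
\end{proof}

\section{Discussion}

\paragraph{Consequences for growing crystals.}
For positive flux, the initial state affects the long-time behavior near the boundary only through a time shift. It is forgotten at the rate $c^2/4$, whatever the flux. At slow growth, the strain exceeds $\min g$ by an amount of order $\sqrt{mc}$, with a coefficient that sees only where the minimum is attained. For a single nondegenerate minimum, the expansion through order $c^{3/4}$ involves only $m$ and $g_2$. This supports the universality proposed in \cite{beekie}, with one correction. The delay before each step, measured on the inner time scale, is $\frac12\log L+S_*+\rmo(1)$ rather than a constant.

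\paragraph{Open questions.}
We have not computed $C_*$, and we do not know whether $k(c)$ is increasing for every flux. Lemma \ref{l:cone} uses the ordering of the half-line, so global attraction for the oblique stripes of \cite{chen} would need another argument. It also remains to see whether the logarithmic correction persists in the Swift-Hohenberg equation, where no comparison principle is available.

\end{document}
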